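\documentclass[aps,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tE}{\tilde{\mathbb{E}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\lr}{\lambda^{(\rho)}}
\newcommand{\xt}{\xi_{\rm typ}}

\begin{document}
\title{Replica eigenvalues and correlation lengths of strongly coupled
disordered Ising chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $\rho$-th moment of the connected two-point function of a disordered Ising
chain decays with the leading eigenvalue $\lr=e^{-1/\xi_\rho}$ of a sector of
the replicated transfer matrix. We prove this for the absolute moments under
arbitrary disorder, and then compute the eigenvalues at large coupling $J$. For
fields with exponential moments that satisfy Cram\'er's condition, they obey a
quantization rule whose error is exponentially small in $J$ and in which $\rho$
enters only through two Gamma functions. For centred fields, all averaged
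correlation lengths follow from the typical one with no free parameter:
$\xi_\rho=\frac{2}{\pi^2\sigma^2}[\sigma^2\xt-2\Psi(\rho)+2\Psi(1)]^2+c_0+O(1/J)$.
Here $\Psi$ is the digamma function, $\sigma^2$ is the variance of the reduced
field, and $c_0$ is an explicit function of its cumulants. For biased fields,
the limiting eigenvalues freeze above a critical value of $\rho$.
\end{abstract}
\maketitle
\noindent PACS numbers: 05.50.+q, 75.10.Nr, 02.50.-r
\bigskip

A random magnet has no single correlation length. Rare regions dominate the
disorder averages, so that each moment of the correlation function decays at
its own rate. For the Ising chain, Weigt and Monasson \cite{WM} attached these
rates to the irreducible representations of the replica permutation group. The
sector labelled by $\rho$ gives an integral equation, and they argued that its
largest eigenvalue $\lr$ controls the $\rho$-th moment of the connected
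correlation. They confirmed this for $\rho=1$ and for vanishing fields. The
replica formalism was later developed in \cite{NC,LMR}, and the same equation
was derived for all $\rho$ by the cavity method \cite{MPR,LMR}. In \cite{LMR}
the discreteness of the spectrum is a numerical observation, and the
eigenvalues are computed numerically.

Less is known about the values of the $\lr$. The case $\rho=1$ has been solved
for special field distributions \cite{LN}, and for discrete fields at zero
temperature \cite{FG}. For centred fields and large $J$, the renormalization
group of Fisher, Le Doussal and Monthus \cite{FLM} predicts the correlation
length $8J^2/(\pi^2\E h^2)$ at leading order. Its picture of the domain walls
has since been proved \cite{CGH}. For general distributions, the only results
to all orders in $1/J$ that we know concern the free energy, that is, the
replica symmetric sector \cite{GG,CGGH}.

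In this letter we determine $\lr$ at strong coupling for every real $\rho>0$,
up to exponentially small errors. The main result is the quantization rule
(\ref{main},\ref{quant}), and its main consequence is the relation
(\ref{universal}) between averaged and typical lengths. The derivations are
rigorous and use no replicas. As Derrida and Hilhorst did for the invariant
measure \cite{DH,GG,CGGH}, we match the solutions of two boundary problems.
What makes all sectors accessible at once is an exact transformation that
removes $\rho$ from each boundary problem.

We consider the infinite chain with Hamiltonian
\begin{equation}
H=-\sum_i\,(J_iS_iS_{i+1}+h_iS_i),\qquad S_i=\pm1 .
\end{equation}
The couplings and the fields form two independent i.i.d.\ sequences, and $J_i$
is not almost surely zero. The disorder average is written $\E$. We put
$K_i=2\beta J_i$, $z_i=2\beta h_i$, $z=z_0$, and
\begin{equation}
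g_i(x)=2\,{\rm artanh}\Big(\tanh\frac{K_i}2\tanh\frac x2\Big),\qquad
g_i'(x)=\frac{\sinh K_i}{\cosh K_i+\cosh x}.
\label{g}
\end{equation}
The reduced field that reaches site $i$ from the left obeys
$u_{i+1}=G_i(u_i)$, where $G_i(x)=g_i(x+z_i)$. The nested intervals
$G_{i-1}\circ\dots\circ G_{i-n}(\R)$ have length at most
$2|K_{i-n}|\prod_{i-n<j<i}|\tanh(K_j/2)|$. This bound tends to zero in
probability, so they shrink almost surely to the point $u_i$, whatever the
boundary condition. Let $\nu$ be the law of $u_i$. It is also the law of the
field $w_i$ coming from the right. Differentiating
$\langle S_r\rangle=\tanh\frac12(u_r+z_r+w_r)$ with respect to $\beta h_0$ gives
\begin{equation}
\chi_r:=\langle S_0S_r\rangle-\langle S_0\rangle\langle S_r\rangle
=\frac{\prod_{j=0}^{r-1}G_j'(u_j)}{\cosh^2\frac12(u_r+z_r+w_r)} .
\label{chi}
\end{equation}
By independence, $\E|\chi_r|^\rho=\nu(L_\rho^rF_\rho)$, where
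$F_\rho(x)=\E\cosh^{-2\rho}\frac12(x+z_0+w_0)$ and
\begin{equation}
L_\rho\phi(x)=\E\big[\,|G'(x)|^\rho\,\phi(G(x))\big],\qquad G=G_0 .
\label{L}
\end{equation}
For even $\rho$, or for $J_i\ge0$, the absolute values play no role. The
operator (\ref{L}) is then the transpose of that of \cite{WM}, up to a change
of variable, a conjugation, and the order in which field and bond are added.

We first show that, for every $\rho>0$ and with no further assumption on the
disorder, $L_\rho$ has a simple leading eigenvalue $\lr\in(0,1)$ and
\begin{equation}
\E|\chi_r|^\rho=A_\rho\,(\lr)^r\,\big[1+O(\vartheta_\rho^{\,r})\big],
\qquad A_\rho>0,\quad\vartheta_\rho<1 .
\label{decay}
\end{equation}
Spectral gaps of this kind are familiar for random matrix products under moment
conditions \cite{LeP}. We avoid such conditions by using Ruelle's device of
holomorphic functions \cite{Rue}.

Let $\mathcal B$ be the Banach space of bounded holomorphic functions on the
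strip $\Omega=\{|{\rm Im}\,x|<\pi/2\}$. It contains $F_\rho$. On $\Omega$ we
have ${\rm Re}\cosh x\ge0$. The weight $|g_0'|^\rho$ therefore extends from
$\R$ to an element of $\mathcal B$, of norm at most $|\tanh K_0|^\rho$, which
vanishes at infinity. Since $\tanh(x/2)$ maps $\Omega$ onto the unit disc,
$g_0(\Omega)$ is relatively compact in $\Omega$. By Montel's theorem, the
operator averaged in (\ref{L}) is a compact contraction for each $(K_0,z_0)$.
It is norm continuous in $(K_0,z_0)$, because $|\partial_xg_0|$,
$|\partial_{K_0}g_0|$ and $|g_0''/g_0'|$ are at most one on $\Omega$. Hence its
average $L_\rho$ is compact. Restricting $(K_0,z_0)$ to a compact set of
positive probability on which $K_0\ne0$ gives $L_\rho^n1(0)\ge c^n$ with $c>0$.
The spectral radius $\lambda$ is thus positive.

On the real axis $|g_0''/g_0'|+|g_0'|\le1$. It follows that $L_\rho$ preserves
the cone $\{|\phi'|\le\rho\phi\text{ on }\R\}$, as well as the cone
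$\{\phi\ge0\text{ on }\R\}$. Among the elements of $\mathcal B$ that are real
on $\R$, both cones have the constant $1$ as an interior point. The
Krein--Rutman theorem \cite{KR} provides an eigenfunction in the first cone,
\begin{equation}
L_\rho v=\lambda v,\qquad v>0,\quad|v'|\le\rho v\quad\text{on }\R,
\label{v}
\end{equation}
and a left eigenfunctional that is nonnegative on the second. The elements of
$\mathcal B$ that vanish at $\pm\infty$ are dense in $C_0(\R)$ and include the
range of $L_\rho$. This functional is therefore a finite positive measure $m$,
with $mL_\rho=\lambda m$. We normalize $m(v)=1$. Note that
$\lambda=m(L_\rho1)/m(1)<1$.

Now suppose $L_\rho f=\omega\lambda f$ with $|\omega|=1$, and put $q=f/v$.
Under the probability $\lambda^{-1}m(dx)\,\mathbb P(dG)\,|G'(x)|^\rho v(G(x))$,
both $x$ and $G(x)$ have law $vm$, and the conditional mean of $q(G(x))$ given
$x$ is $\omega q(x)$. Jensen's inequality for the strictly convex function
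$\sqrt{1+|q|^2}$ is then an equality. Consequently almost every $G$ with
$K_0\neq0$ preserves $\Sigma={\rm supp}\,m$ and satisfies $q\circ G=\omega q$
on it. Fix one such $G$. It is an injective strict contraction, with a fixed
point $x_*\in\Sigma$. If $q(x_*)\ne0$, then $\omega=1$ and we subtract
$q(x_*)v$ from $f$. So we may assume $q(x_*)=0$, and iterating $G$ shows that
$f=0$ on $\Sigma$. If $\Sigma$ contains a second point, its orbit accumulates
at $x_*$, and $f=0$ by analyticity. Otherwise almost all maps with $K_0\ne0$
fix $x_*$, and $\lambda=\E|G'(x_*)|^\rho$. A zero of $f$ of finite order
$j\ge1$ at $x_*$ would give $\omega\lambda=\E[|G'(x_*)|^\rho G'(x_*)^j]$, whose
modulus is less than $\lambda$. So again $f=0$. Finally, $m(v)\ne0$ excludes a
Jordan block. This proves (\ref{decay}), with $\lr=\lambda$ and
$A_\rho=\nu(v)\,m(F_\rho)$. It also gives $\lr=\lim_n[L_\rho^n1(x)]^{1/n}$ for
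every real $x$.

We turn to strong coupling. From now on $K_i=K+\eta_i$ with $|\eta_i|\le b$,
and $K\to\infty$ while the laws of $\eta_i$ and $z_i$ stay fixed. We make two
assumptions on the fields:
\begin{itemize}
\item[(i)] $\Lambda(s)=\E e^{sz}$ is finite on an open interval that contains
$0$ and a point $s_*$ with $\Lambda'(s_*)=0$;
\item[(ii)] $\limsup_{|k|\to\infty}|\E e^{ikz}|<1$ (Cram\'er's condition).
\end{itemize}
Condition (ii) holds whenever the law has an absolutely continuous component.
Centred fields correspond to $s_*=0$. We write
$\sigma^2=\Lambda''(s_*)/\Lambda(s_*)>0$. The implicit function theorem,
applied to ${\rm Im}\,\Lambda/k$, gives an even analytic function $a(k)=O(k^2)$
such that $\Lambda$ is real at
\begin{equation}
s(k)=s_*+a(k)+ik .
\end{equation}

Our main result is the following. \emph{There are a number $\delta>0$ and an
odd function $\theta(k)$, analytic near $0$, both depending only on the laws of
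$z$ and $\eta_0$, such that for each $\rho_1$, uniformly in $\rho>0$ with
$|s_*|\le\rho\le\rho_1$,}
\begin{equation}
\lr=\Lambda\big(s(k)\big)+O(e^{-\delta K}),
\label{main}
\end{equation}
\emph{where $k$ is the unique root in $(0,\pi/K)$ of}
\begin{equation}
2Kk+\theta(k)-\arg\Gamma\big(\rho+s(k)\big)
-\arg\Gamma\big(\rho-\overline{s(k)}\big)=\pi .
\label{quant}
\end{equation}
\emph{For each fixed $0<\rho<|s_*|$ there is $\delta_\rho>0$ such that}
\begin{equation}
\lr=\Lambda(\rho\,{\rm sgn}\,s_*)+O(e^{-\delta_\rho K}).
\label{unfrozen}
\end{equation}
Here $\arg\Gamma$ is continued from the positive real axis into the upper half
plane. Below, $C$ and $c$ denote positive constants, uniform in the same sense.

To prove this, we view $u_i$ as a random walk between two soft walls. With
$p(y)=\log(1+e^y)$, formula (\ref{g}) reads
\begin{equation}
g_0(x)=x-p(x-K_0)+p(-x-K_0),\qquad
g_0'(x)=(1-e^{-2K_0})\,e^{-p(x-K_0)-p(-x-K_0)} .
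\label{walls}
\end{equation}
All the maps $G_i$ take their values in $I=[-K-b,K+b]$, which therefore carries
$m$. From $mL_\rho=\lr m$, every positive continuous $\phi$ on $I$ satisfies
\begin{equation}
\inf_I\,L_\rho\phi/\phi\;\le\;\lr\;\le\;\sup_I\,L_\rho\phi/\phi .
\label{CW}
\end{equation}
For real $s$, let $\tE$ be the average in which the law of $z$ is weighted by
$e^{sz}/\Lambda(s)$, and put $\rho_\pm=\rho\pm s$. For $\Phi\ge0$,
(\ref{walls}) gives
\begin{align}
L_\rho(e^{sx}\Phi)&=\Lambda(s)\,e^{sx}\,[1+O(e^{-2K})]\,M\Phi,\label{tilt}\\
M\Phi(x)&=\tE\big[e^{-\rho_+p(x+z-K_0)-\rho_-p(-x-z-K_0)}\,\Phi(G(x))\big].
\nonumber
\end{align}
Until (\ref{main}) is proved we take $s=s_*$. Then $\rho_\pm\ge0$ and
$\tE z=0$. The function $\tilde\Lambda(t)=\tE e^{tz}$ takes the real value
$\mu(k)=\Lambda(s(k))/\Lambda(s_*)$ at $t=a\pm ik$. The tilted law still
satisfies (ii). Indeed, (ii) fails exactly when $e^{i(k_nz-c_n)}\to1$ in
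probability for some $k_n\to\infty$ and real $c_n$, and this property is shared
by equivalent laws.

The phase $\theta$ comes from a problem that contains neither $\rho$ nor $K$,
namely a walk killed by an exponential potential. Let $Pf(y)=\tE f(y+z)$ and
$V(y)=\E\exp(-e^{y-\eta_0})$. We have $0<1-V\le\min(1,Ce^y)$ and
$V\le\exp(-e^{y-b})$. Choose $0<\alpha<1/2$ so small that
$\tE e^{2\alpha|z|}<\infty$ and that, in the strip $|{\rm Re}\,t|\le\alpha$,
the function $1-\tilde\Lambda$ is bounded away from zero outside every
neighbourhood of its double zero $t=0$. This is possible by (ii), since
$|\tilde\Lambda(t)-\tilde\Lambda(i\,{\rm Im}\,t)|\le\tE|e^{z\,{\rm Re}\,t}-1|$.
Set $X_\pm=L^2(e^{\mp2\alpha y}dy)$. We claim that for small $k$ there is a
solution of
\begin{equation}
P(V\psi_k)=\mu(k)\,\psi_k,\qquad
\psi_k(y)=\frac{e^{ay}}{k}\,\sin\big(\theta_+(k)-ky\big)+\zeta_k(y),
\label{psi}
\end{equation}
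in which $\theta_+$ is odd and analytic, $\zeta_k\in X_+$ is analytic in $k$,
and $\psi_0\ge0$.

The essential point is that the bounded map $1-PV$ from $\R\oplus X_+$
(constants plus elements of $X_+$) to $X_+$ is bijective. Injectivity follows
from a maximum principle. Suppose that $0\le\phi\le PV\phi$, and that
$V\phi-c_1{\bf 1}_{y<0}$ is integrable for some constant $c_1$. Then
\begin{equation}
0\le\int(1-V)\phi\,dy\le\int(P-1)(V\phi)\,dy=-c_1\,\tE z=0,
\label{max}
\end{equation}
so $\phi=0$. This applies to the modulus of any element of the kernel.

For surjectivity, take $f\in X_+$ and put $U=1/V-1$. Then $U\ge e^{y-b}$
everywhere, and $U\le Ce^y$ for $y<0$. With the notation
$\hat\varphi(t)=\int e^{-ty}\varphi\,dy$, complete $C_c^\infty(\R)$ for the norm
\[
\|\varphi\|^2=\int\min(k^2,1)\,|\hat\varphi(ik)|^2dk+\int U\varphi^2dy .
\]
This norm controls the $L^2$ norm of $\varphi(\cdot+1)-\varphi$. By
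telescoping, the $L^2$ norm of $\varphi$ on $[-n-1,-n]$ is at most
$C(n+1)\|\varphi\|$. So the norm also controls that of $X_-$, the dual of
$X_+$. Centring and (ii) give
\[
c\min(k^2,1)\le{\rm Re}\,[1-\tilde\Lambda(ik)]\le|1-\tilde\Lambda(ik)|
\le C\min(k^2,1).
\]
The Lax--Milgram theorem therefore yields $\varphi\in X_-$ with
$(1-P)\varphi+U\varphi=f$, such that $(1-P)\varphi$ and
$\varphi(\cdot+1)-\varphi$ lie in $L^2$. Moreover $U\varphi\in X_+$. For $y>0$
this follows from the equation, and for $y<0$ from $U\le Ce^y$ and
$\alpha<1/2$.

Split $\varphi=\varphi_-+\varphi_+$ into its parts on $y<0$ and $y>0$. Since
$\varphi_+\in X_+$, the function
$f_1=(1-P)\varphi_-=f-U\varphi-(1-P)\varphi_+$ belongs to both $X_-$ and $X_+$.
Hence $\hat f_1$ is in the Hardy class of the strip $|{\rm Re}\,t|<\alpha$. In
the inversion formula for $\hat\varphi_-=\hat f_1/(1-\tilde\Lambda)$, we move
the contour from ${\rm Re}\,t=-\alpha$ to ${\rm Re}\,t=\alpha$. Only the pole
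at $0$ is crossed, so $\varphi_-$ is an affine function plus an element of
$X_+$. The slope vanishes because $\varphi(\cdot+1)-\varphi\in L^2$. Thus
$\varphi/V=\varphi+U\varphi$ lies in $\R\oplus X_+$, and $1-PV$ sends it to $f$.

We can now construct $\psi_k$. The functions $e_1=e^{ay}\cos ky$ and
$e_2=-e^{ay}\sin(ky)/k$ satisfy $Pe_j=\mu e_j$. Hence
$(\mu-PV)e_j=P[(1-V)e_j]$ is an element of $X_+$, analytic and even in $k$. The
map $(c_1,\zeta)\mapsto(\mu-PV)(c_1e_1+\zeta)$ is analytic in $k$ and
invertible at $k=0$, hence also nearby. So there is a unique solution of
$(\mu-PV)(e_2+c_1e_1+\zeta)=0$, and $c_1(k)$ is even and analytic. Setting
$\tan\theta_+=kc_1(k)$ and multiplying the solution by $\cos\theta_+$ gives
(\ref{psi}). The negative part of $\psi_0=c_1(0)-y+\zeta_0$ satisfies the
hypotheses of (\ref{max}) with constant $0$. Therefore $\psi_0\ge0$, and the
claim is proved.

This one solution serves for all sectors. Put $y=x-K$ and keep only the right
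wall in $M$:
\[
M_+\phi(y)=\tE\big[e^{-\rho_+p(y+z-\eta_0)}\,
\phi\big(y+z-p(y+z-\eta_0)\big)\big].
\]
Introduce the convolution
\begin{equation}
Q\psi(y)=\int\exp\big[\rho_+(y'-y)-e^{y'-y}\big]\,\psi(y')\,dy' .
\label{Q}
\end{equation}
It is a Laplace transform in the variable $e^{-y}$, of the kind used for
exponential functionals of random walks and L\'evy processes \cite{BY}. The
wall map $y\mapsto y-p(y-\eta_0)$ adds $e^{-\eta_0}$ to $e^{-y}$. Together with
the weight $e^{-\rho_+p}$, it multiplies the integrand of (\ref{Q}) by
$\exp(-e^{y'-\eta_0})$. As $Q$ commutes with $P$, we obtain
\begin{equation}
M_+Q=Q\,PV,\qquad Q\,e^{ty}=\Gamma(\rho_++t)\,e^{ty}.
\label{inter}
\end{equation}
For small $k>0$, define $\Theta_+=\theta_+(k)-\arg\Gamma(\rho_++a+ik)$ and
\begin{equation}
\phi_+(y)=e^{ay}\sin(\Theta_+-ky)+\frac{k\,Q\zeta_k(y)}{|\Gamma(\rho_++a+ik)|}.
\label{phi}
\end{equation}
By the Cauchy--Schwarz inequality, the last term and its derivative are bounded
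by $Cke^{\alpha y}$, down to $\rho_+=0$. For $\rho_+>|a|$ we have
$\phi_+=kQ\psi_k/|\Gamma(\rho_++a+ik)|$, so (\ref{psi}) and (\ref{inter}) give
$M_+\phi_+=\mu\phi_+$. Both sides are real analytic in $\rho_+>-\alpha/2$,
since $a+ik$ is not real. The identity therefore holds for all $\rho_+\ge0$.
The left wall is treated by reversing the signs of $x$ and $z$, and hence of
$a$. This gives $\theta_-$, $\phi_-$ and
$\Theta_-=\theta_-(k)-\arg\Gamma(\rho_--a+ik)$.

We define $\theta=\theta_++\theta_-$, so that (\ref{quant}) becomes
$2Kk+\Theta_++\Theta_-=\pi$. The relation $\Gamma(1+t)=t\Gamma(t)$ shows that
\begin{equation}
\Theta_\pm=\arg(\rho_\pm\pm a+ik)+O(k),\qquad
-Ck\le\Theta_\pm\le\frac\pi2+Ck,
\label{Theta}
\end{equation}
where the remainder $O(k)$ has a bounded derivative. Since $\rho_\pm\ge0$, the
derivative of the first term is at least $-|a-ka'|/k^2\ge-C$. For large $K$,
the left side of (\ref{quant}) is thus increasing on $(0,\pi/K)$. Its limit at
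$k=0$ is at most $\pi/2$, because $\rho_+$ and $\rho_-$ do not both vanish. It
exceeds $\pi$ at $k=\pi/K$. So the root exists and is unique.

At this root the two walls emit the same wave,
\[
W(x)=e^{ax}\sin[\Theta_++k(K-x)]=e^{ax}\sin[\Theta_-+k(K+x)] .
\]
More precisely, $e^{\pm aK}\phi_\pm(\pm x-K)=W(x)+R_\pm(x)$, where
$aK=O(1/K)$ and $|R_\pm|+|R_\pm'|\le Cke^{\alpha(\pm x-K)}$. We shall check
that the test function $\Phi=W+R_++R_-$ satisfies
\begin{equation}
|M\Phi-\mu\Phi|\le Ce^{-\alpha K/2},\qquad\Phi\ge c/K\qquad\text{on }I.
\label{quasi}
\end{equation}
Together with (\ref{CW}) and (\ref{tilt}), this proves (\ref{main}) with
$\delta=\alpha/3$. By symmetry it is enough to consider $0\le x\le K+b$.

For the first bound, we compare $M\Phi(x)$ with the exact one-wall equation for
$W+R_+$. On the event $z\ge-K/2$, the left wall changes the weight and the new
position by $O(e^{-K/2})$. Both new positions lie in $[-K/2-1,K+b]$. There
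$R_-=O(e^{-\alpha K/2})$, while $W+R_+$ and its derivative are bounded. On the
event $z<-K/2$, both integrands are at most $Ce^{\alpha|z|}$, so this event
contributes $O(e^{-\alpha K/2})$. Lastly, $R_-(x)=O(e^{-\alpha K})$.

For the second bound, put $y=x-K\le b$. The phase $\Theta_+-ky$ of $W$ is at
most $\Theta_++kK=\frac12(\pi+\Theta_+-\Theta_-)\le3\pi/4+Ck$. If $kK\le1/10$,
then (\ref{quant}) and (\ref{Theta}) show that the phase is at least
$\pi/2-1/5-Ck$, and $\Phi\ge1/2$. If $kK>1/10$, it suffices to show
$\Phi\ge ck$. By (\ref{Theta}), the phase is at least
$k\,(|\rho_++a+ik|^{-1}-y-C)$. Fix a sufficiently large constant $Y$. When
$y\le-Y$ or $\rho_+\le1/Y$, the wave dominates $R_\pm=O(k)$ and $\Phi\ge k$. On
the remaining compact set of pairs $(y,\rho_+)$, the ratio $\Phi/k$ converges
uniformly to $Q\psi_0(y)/\Gamma(\rho_+)$. This limit is continuous and strictly
positive, because $\psi_0\ge0$ does not vanish identically. This completes the
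proof of (\ref{quasi}), and with it that of (\ref{main}).

To obtain (\ref{unfrozen}), we may assume $s_*<-\rho<0$. Take $s=-\rho$ in
(\ref{tilt}), so that $\rho_+=0$ and $\rho_-=2\rho$. The upper bound follows
from $M1\le1$. For the lower bound, choose $0<\gamma<\min(1,|s_*|-\rho)$, so
that $\tE e^{-\gamma z}<1$. By (\ref{walls}),
$e^{-\gamma u_{j+1}}\le e^{-\gamma(u_j+z_j)}+e^{-\gamma K_j}$. The tilted chain
started at $u_0=K$ therefore satisfies $\tE e^{-\gamma u_j}\le Ce^{-\gamma K}$
for all $j$. Using $p(y)\le e^{\gamma y}/\gamma$ and Jensen's inequality, we get
\[
M^n1(K)\ge\exp\Big[-2\rho\sum_{j<n}\tE\,p(-u_j-z_j-K_j)\Big]
\ge\exp\big(-Cne^{-2\gamma K}\big).
\]
Taking $n$-th roots proves (\ref{unfrozen}).

We now draw the consequences, writing $\xi_\rho=-1/\log\lr$ and
$\Psi=\Gamma'/\Gamma$. For fixed $\rho>|s_*|$, the rule (\ref{quant}) reads
$k\ell_\rho=\pi+O(k^3)$, and so
\begin{equation}
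\frac1{\xi_\rho}=-\log\Lambda(s_*)+\frac{\pi^2\sigma^2}{2\ell_\rho^2}+O(K^{-4}),
\qquad\ell_\rho=2K+\theta'(0)-\Psi(\rho+s_*)-\Psi(\rho-s_*).
\label{ell}
\end{equation}
Every higher order follows by expanding (\ref{quant}) further. For biased
fields, (\ref{unfrozen}) and (\ref{ell}) describe a freezing transition. The
limit of $\lr$ decreases with $\rho$ up to $\rho=|s_*|$, and then stays at
$\Lambda(s_*)$. At the threshold, one of the phases $\Theta_\pm$ is
$\pi/2+O(k)$ and the other is $O(k)$. The correction in (\ref{ell}) then
becomes $\pi^2\sigma^2/(32K^2)+O(K^{-3})$, a quarter of its size in the frozen
regime. A similar trichotomy is known for subcritical branching processes in a
random environment \cite{GKV}.

For centred fields, the constant $\theta'(0)$ can be eliminated in favour of
the typical correlation length. By (\ref{chi}) and the ergodic theorem,
$-r^{-1}\log\chi_r$ converges almost surely to $1/\xt=\E D$, where
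$D=-\log G'(u_0)$. We claim that
\begin{equation}
\sigma^2\xt=\ell_0+O(K^3e^{-\delta K/2}),\qquad
\ell_0:=2K+\theta'(0)-2\Psi(1).
\label{typ}
\end{equation}
To see this, use the uniformity of (\ref{main}) and take
$\rho=e^{-\delta K/2}$. The rule (\ref{quant}) can be written
\[
k\ell_0+O(k\rho+k^3)=\arctan\frac{\rho+a}k+\arctan\frac{\rho-a}k .
\]
The right side is $2\arctan(\rho/k)+O(k)$. This gives first $k^2\le C\rho/K$,
and then $\rho/k=O(Kk)\to0$. Expanding the arctangents, we find
$k^2\ell_0=2\rho+O(K\rho^2)$, whence $1-\lr=\sigma^2\rho/\ell_0+O(\rho^2)$. On
the other hand, integrating (\ref{v}) against $\nu$ gives
\[
(1-\lr)\,\nu(v)=\E\big[(1-e^{-\rho D})\,v(u_1)\big].
\]
Here $0\le D\le|z|+C$ by (\ref{walls}), and $v/v(0)=1+O(K\rho)$ on $I$ by
(\ref{v}). Hence $1-\lr=\rho/\xt+O(K\rho^2)$. Comparing the two expressions
proves (\ref{typ}).

Let $\kappa_3$ and $\kappa_4$ be the third and fourth cumulants of $z$. Then
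$a=\kappa_3k^2/(6\sigma^2)+O(k^4)$ and
\[
\log\Lambda(s(k))=-\frac{\sigma^2k^2}2
+\Big(\frac{\kappa_4}{24}-\frac{5\kappa_3^2}{72\sigma^2}\Big)k^4+O(k^6).
\]
For fixed $\rho>0$ we also have $k^{-2}=\ell_\rho^2/\pi^2+O(1/K)$ and
$\ell_\rho=\ell_0-2\Psi(\rho)+2\Psi(1)$. With (\ref{typ}), this yields
\begin{equation}
\xi_\rho=\frac2{\pi^2\sigma^2}\Big[\sigma^2\xt-2\Psi(\rho)+2\Psi(1)\Big]^2
+\frac{\kappa_4}{6\sigma^4}-\frac{5\kappa_3^2}{18\sigma^6}+O(1/K).
\label{universal}
\end{equation}
The lengths $\xi_\rho$ diverge like $K^2$, while the error tends to zero. For
integer $\rho$, $\Psi(\rho)-\Psi(1)$ is the harmonic sum
$\sum_{1\le j<\rho}1/j$. In particular, Gaussian fields give
$\xi_1=2\sigma^2\xt^2/\pi^2+O(1/K)$. For every admissible centred law, the
lengths attached to the linear and spin glass susceptibilities satisfy
$\sqrt{\xi_1}-\sqrt{\xi_2}\to2\sqrt2/(\pi\sigma)$. These formulas also cover
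spin glass chains with $2\beta|J_i|=K+\eta_i$ and independent fair signs. A
gauge transformation moves the signs onto the fields and leaves $|\chi_r|$
unchanged, so it suffices that the symmetrized field satisfy (i) and (ii).

These results can be compared with earlier work in three ways. First, for
constant couplings, $1/(2\xt)$ equals, up to $O(e^{-2K})$, the Lyapunov
exponent that gives the free energy. Equation (\ref{typ}) then recovers the
form $\frac14\sigma^2/(K+{\rm const})$ with exponentially small error, proved
in \cite{GG,CGGH}, and identifies the constant as $\theta'(0)/2-\Psi(1)$.
Second, $\Gamma(1+s)\Gamma(1-\bar s)=-|s|^2\,\Gamma(s)\Gamma(-\bar s)$, so the
left sides of (\ref{quant}) for $\rho=0$ and $\rho=1$ differ by exactly $\pi$.
This is consistent with the degeneracy of these two sectors found in \cite{WM}.
Third, since $K\sim2\beta J$ and $\sigma^2=4\beta^2\E h^2$, the leading order
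of (\ref{universal}) is the length predicted in \cite{FLM}:
\begin{equation}
\xi_\rho\sim\frac{8K^2}{\pi^2\sigma^2}\sim\frac{8J^2}{\pi^2\,\E h^2}.
\label{lead}
\end{equation}

The last formula needs neither (i) nor (ii). It holds for every centred field
with variance $0<\sigma^2<\infty$, including binary fields. To prove it, let
$Z_j=z_0+\dots+z_{j-1}$, fix $T>0$, and take $n=\lfloor TK^2\rfloor$. By
(\ref{walls}), $|g_0(x)-x|\le-\log g_0'(x)$. Along any orbit in $I$, the
product $\prod_{j<n}G_j'$ is therefore at most $\exp[-(\Delta_n-2K-2b)_+]$,
where $\Delta_n=\max_{i,j\le n}(Z_i-Z_j)$. Now $(\lr)^n\le\sup_IL_\rho^n1$. By
Donsker's theorem, $\limsup_K(\lr)^n$ is at most the probability that a
Brownian motion of variance $\sigma^2$ has range at most $2$ on $[0,T]$. This
probability is $\exp[-\pi^2\sigma^2T/8+o(T)]$ as $T\to\infty$.

Conversely, iteration shows that
$(\lr)^n\ge\inf_{|x|\le K/2}L_\rho^n{\bf 1}_{[-K/2,K/2]}(x)$. Fix
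$0<\epsilon<1/4$, and keep the event that $|x+Z_j|\le(1-\epsilon)K$ for all
$j\le n$ and $|x+Z_n|\le K/4$. On this event, induction in (\ref{walls}) shows
that the orbit of $x$ stays within $O(ne^{-\epsilon K/2})$ of $x+Z_j$, and that
its weight tends to one. For $T\ge1$, Donsker's theorem gives
$\liminf_K(\lr)^n\ge c\exp[-\pi^2\sigma^2T/(8(1-\epsilon)^2)]$. Letting
$T\to\infty$ and then $\epsilon\to0$ proves (\ref{lead}).

To summarize, the absolute moments of the connected correlation decay as pure
exponentials for any disorder, and at strong coupling their rates are all fixed
by a single phase shift $\theta(k)$. The dependence on the replica sector is
explicit, through the intertwining relation (\ref{inter}). We have not treated
the subleading eigenvalues, nor the signed odd moments when the couplings take
both signs. For lattice-valued fields we have obtained only the leading order
(\ref{lead}). The function $1-\tilde\Lambda$ then has infinitely many imaginary
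zeros, and we expect the phase shift to be replaced by a matrix.

\end{document}
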